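# Fair Repetitive Scheduling below Factor Two

Claude

*Autonomous unpublished manuscript*

### A Golden-Ratio Algorithm and an Approximation Scheme for the Day-Invariant Setting

**Abstract.** Fair repetitive scheduling models a machine that serves the same $n$ clients on each of $m$ days. The task is to order the jobs of every day so that the largest total completion time of a client is minimized. Hermelin, Segev, and Shabtay gave a $2$-approximation for this problem, and a quasi-polynomial-time approximation scheme for processing times that do not depend on the day. We improve both results, the second in part by adapting one step of the LP rounding that Damerius et al. developed for scheduling with a testing budget.

For arbitrary processing times, we give a deterministic $\varphi$-approximation, where $\varphi=(1+\sqrt5)/2\approx1.618$. We show that $\varphi$ is exactly the gap of our relaxation and that every ratio below $5/4$ is NP-hard. For day-invariant processing times, we give an efficient polynomial-time approximation scheme for any number of days. Finally, if clients may share jobs, every ratio below $2$ is NP-hard. This closes the gap between $6/5$ and $2$ that Mastrolilli, Mutsanas, and Svensson left for min-max total completion time under scenarios.

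## 1 Introduction

Many systems serve the same customers again and again. A workshop fills daily orders for a fixed set of retailers, and a server runs nightly tasks for a fixed set of teams. Someone has to be last on each day. Over a longer period, however, a client who waits on one day can be compensated on another.

Hermelin et al. [7] formalized this as *fair repetitive scheduling*. Informally, client $j$ brings a job of length $p_{ij}$ on day $i$, and each day's jobs run on a single machine. The *load* of a client is the sum of its completion times over all days. We study the problem of minimizing the maximum load, which we call FRS. An instance is *day-invariant* if $p_{ij}$ does not depend on $i$. The general case is called *day-dependent*.

The best guarantees we know of are due to Hermelin, Segev, and Shabtay [8]. In the day-dependent setting, they obtain an LP-based $2$-approximation, and a PTAS for a constant number of days. In the day-invariant setting, they obtain ratio $(1+\sqrt2)/2+\epsilon$ in polynomial time and ratio $1+\epsilon$ in quasi-polynomial time. This leaves two questions. Can the factor $2$ be beaten? Does the day-invariant setting have a PTAS?

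For the second question, we borrow one step of a method from a different problem. Damerius, Kling, Li, Xu, and Zhang [1] minimize total completion time subject to one budget constraint. They view a fractional schedule as a bipartite graph and shift it along cycles. Two shifts are paired so that their effects on the budget cancel, until at most one cycle remains. They then let some positions become overfull and push jobs aside. This is cheap because, once a few critical jobs are fixed by enumeration, each job moves little relative to its position. FRS has one budget for every client. Our vertex argument resembles their first step, and our scheme for few days carries the second over to this situation.

### 1.1 Our Contributions

We answer both questions positively. Table 1 lists the results. All our algorithms are deterministic.

For day-dependent FRS, we reduce the ratio from $2$ to the golden ratio $\varphi$, and we prove that no algorithm does better against the lower bound we use. We also prove hardness below $5/4$. We do not determine the exact threshold between these two values.

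For day-invariant FRS, we give an EPTAS, that is, a $(1+\epsilon)$-approximation with running time $f(\epsilon)\cdot\mathrm{poly}(|\mathcal I|)$. One ingredient is a scheme for day-dependent instances whose exponent is nearly linear in $m$. Under the Exponential Time Hypothesis (ETH), this dependence is optimal up to logarithmic factors.

Our algorithms rely on every job belonging to one client. Without this property, we show that the factor $2$ is optimal.

| Setting | Previously | Upper bound | Lower bound |
|---|---|---|---|
| Day-dependent | ratio $2$ [8] | $\varphi$ (Thm. 4) | gap $\varphi$ (Thm. 12); NP-hard below $5/4$ (Thm. 13) |
| Few days | PTAS for constant $m$ [8] | $1+\epsilon$ in time $2^{\tilde O(m/\epsilon^3)}\mathrm{poly}$ (Thm. 14) | no $2^{o(m)}\mathrm{poly}$ scheme under ETH (Thm. 13) |
| Day-invariant | ratio $1.208$; QPTAS [8] | EPTAS (Cor. 15) | |
| Shared jobs (scenarios) | NP-hard below $6/5$ [12] | $2$, from [12] | NP-hard below $2$ (Thm. 3) |

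*Table 1: Earlier and new bounds.*

**Paper Organization.** Section 2 fixes notation, and Section 3 explains the ideas behind each result. Section 4 develops the $\varphi$-approximation, with proofs in Appendix A. Appendices B, C, and D contain the lower bounds for FRS, the approximation schemes, and the result on shared jobs.

### 1.2 Related Work

**Repetitive Scheduling.** Heeger et al. [6] studied schedules in which every client must meet its deadline on sufficiently many days. Hermelin et al. [7] considered further criteria, including completion times, and proved NP-hardness in several restricted settings. Koren, Pinedo, and Shabtay [10] recently examined the exact complexity for small numbers of days. The closest work to ours is [8]. In particular, it already uses a configuration LP over coarsened completion times, as we do in Appendix C.

**Scheduling with Scenarios.** Here a single job order must have small total completion time under each of several processing time vectors. Yang and Yu [16] proved NP-hardness. Mastrolilli, Mutsanas, and Svensson [12] gave a $2$-approximation, a matching integrality gap, and NP-hardness below $6/5$. Our tight bound is a short deduction from a hypergraph coloring theorem of Guruswami and Lee [4], which supplies all of the PCP machinery.

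**LP Rounding.** Our relaxation uses Queyranne's inequalities [13]. Sorting jobs by their values in such a relaxation is the classical way to obtain a factor $2$ [5]. Lenstra, Shmoys, and Tardos [11] introduced the argument that a vertex has at most one cycle per component, so that each constraint needs to absorb only one rounding error. Lemma 8 is the analogue for blocks of jobs. Our hardness gadgets are in the style of those for graph balancing [2].

## 2 Preliminaries

An *instance* $\mathcal I$ consists of clients $J=[n]$, days $I=[m]$, and processing times $p_{ij}\in\mathbb Z_{\ge0}$. A *schedule* gives an order of the jobs for each day. Every day starts at time $0$ and has no idle time. We write $C_{ij}$ for the completion time of job $(i,j)$ and $L_j=\sum_iC_{ij}$ for the load of client $j$. The minimum of $\max_jL_j$ over all schedules is $\mathrm{OPT}$.

Jobs of length zero can run first and contribute nothing, so we ignore them and set $J_i=\{j:p_{ij}>0\}$. For $S\subseteq J_i$, let $p_i(S)=\sum_{j\in S}p_{ij}$. The *length* of day $i$ is $P_i=p_i(J_i)$, and we assume $P_{\max}=\max_iP_i>0$. Some job finishes last on the longest day, so
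$$P_{\max}\le\mathrm{OPT}\le mP_{\max}.$$

We use the constant $c=(\varphi-1)/2\approx0.309$. It satisfies
$$\varphi=1+2c\qquad\text{and}\qquad4c^2+2c=1.\tag{1}$$

## 3 Overview of Techniques

### 3.1 Day-Dependent FRS

**Theorem 1.** *FRS has a polynomial-time $\varphi$-approximation. Approximating it within any constant below $5/4$ is NP-hard.*

To see where a factor $2$ can be lost, take two days with $n$ unit jobs each. The relaxation may give every job the value $(n+1)/2$. Sorting by these values may produce the same order twice, at cost $2n$, whereas opposite orders cost $n+1$.

The tight constraints of a fractional solution cut each day into consecutive *blocks*, and only the order inside each block is undecided. We consider the bipartite graph between blocks and clients. In the example it has many cycles. As in [1], shifts along two connected cycles can be combined so that no load changes. After all such shifts are exhausted, each component has at most one cycle.

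This lets us label the jobs as *protected* or *exposed*, with exactly one protected job per block and at most one exposed job per client. We give exposed jobs generous deadlines and protected jobs strict ones. A block can accommodate one strict deadline, and a client can afford one generous deadline. Balancing the two requirements gives $\varphi$.

### 3.2 Day-Invariant FRS

**Theorem 2.** *Day-invariant FRS has an EPTAS.*

If every block runs its protected job first, each client loses time on at most one day. The additive error is then at most $P_{\max}$. For day-invariant instances, this gives ratio $1+2/m$, so only the case $m<2/\epsilon$ remains.

For few days, every client chooses a vector of deadlines. We fix by enumeration the jobs that are long relative to their deadlines and round an LP for the others. Prefixes of a day may become slightly overfull. We resolve this by pushing jobs back, each by at most an $\epsilon$-fraction of its deadline.

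### 3.3 Shared Jobs

**Theorem 3.** *For every $\epsilon\in(0,1)$, min-max total completion time under scenarios is NP-hard to approximate within $2-\epsilon$, even if all processing times are $0$ or $1$.*

With processing times $0$ and $1$, this problem is equivalent to a single day of unit jobs in which each client is interested in an arbitrary set of jobs. We take these sets to be the edges of a hypergraph. A nearly balanced coloring gives an order in which no edge has average position much beyond the middle. If there is no large independent set, every order has an edge entirely near the end.

## 4 Day-Dependent Setting for FRS

This section develops the following guarantee. Here $K_{\mathrm{LP}}$ is the value of the relaxation below, and
$$K^*=\max\{K_{\mathrm{LP}},P_{\max}\}\le\mathrm{OPT}.$$

**Theorem 4.** *A schedule with maximum load at most $\varphi K^*$ can be computed in polynomial time.*

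### 4.1 LP Formulation and Blocks

**LP Formulation.** For $S\subseteq J_i$, define
$$g_i(S)=\tfrac12p_i(S)^2+\tfrac12\sum_{j\in S}p_{ij}^2 .$$
This is the value of $\sum_{j\in S}p_{ij}C_{ij}$ when the jobs of $S$ run first, in any order. Hence the completion times and the maximum load of every schedule are feasible for the following LP:
$$
\begin{aligned}
\min\ K\quad\text{s.t.}\quad
&\textstyle\sum_{i:\,j\in J_i}x_{ij}\le K&&\forall j\in J,\\
&\textstyle\sum_{j\in S}p_{ij}x_{ij}\ge g_i(S)&&\forall i\in I,\ S\subseteq J_i,\\
&\textstyle\sum_{j\in J_i}p_{ij}x_{ij}=g_i(J_i)&&\forall i\in I.
\end{aligned}
$$

**Fact 5** ([13], [3]). *The set inequalities can be separated in polynomial time. Consequently, an optimal vertex of the LP can be computed in polynomial time.*

**Blocks.** Fix a feasible solution $(x,K)$. A set $S\subseteq J_i$ is *tight* on day $i$ if its inequality holds with equality.

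**Lemma 6.** *The tight sets of day $i$ form a chain $\emptyset=S_0\subsetneq\dots\subsetneq S_r=J_i$, which can be found in polynomial time. For $B=S_l\setminus S_{l-1}$ and $\tau_B=p_i(S_{l-1})$,*
$$\sum_{j\in U}p_{ij}(x_{ij}-\tau_B)\ge g_i(U)\qquad\text{for all }U\subseteq B.\tag{2}$$
*In particular, $x_{ij}\ge\tau_B+p_{ij}$ for all $j\in B$.*

We call the sets $B$ the *blocks* of day $i$, and we regard blocks of different days as distinct. Our schedules run the blocks of a day in chain order, so block $B$ starts at time $\tau_B$.

### 4.2 The Block Graph and Shifts

**Definition 7.** The *block graph* has one node per block and one node per client. Each job $(i,j)$ is an edge between its block and client $j$. A *shift* is a vector $z$, indexed by jobs, such that $\sum_{j\in B}p_{ij}z_{ij}=0$ for every day $i$ and every block $B$ of that day. It is *neutral* if also $\sum_iz_{ij}=0$ for every client $j$.

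Adding a small multiple of a shift to $x$ preserves all set constraints. If the shift is neutral, it also preserves all fractional loads.

### 4.3 First Phase: Leaving one cycle per component

Along a cycle of the block graph, one can shift so that at most one client's load changes. This change plays the role of the budget rate in [1], and a second cycle in the same component can cancel it. A vertex of the LP admits no nonzero neutral shift, so choosing a vertex performs all these cancellations at once.

**Lemma 8.** *Let $(x,K)$ be a vertex of the LP. In polynomial time, the jobs can be labeled* protected *or* exposed *so that every block has exactly one protected job and every client has at most one exposed job.*

This already gives the additive guarantee needed for the day-invariant setting.

**Observation 9.** *Given an optimal vertex, running the protected job first in each block yields maximum load at most $K_{\mathrm{LP}}+P_{\max}$.*

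### 4.4 Second Phase: Ordering the blocks

Running the protected job first can be expensive when that job is long. We therefore choose its position by deadlines. Scale all times so that $K^*=1$, and define
$$d(y)=\varphi y+c,\qquad h(y)=\max\left\{\tfrac{2\varphi}{3}\,y,\ \varphi y-c\right\}.$$
Note that $y\le h(y)\le\varphi y$ for $y\ge0$.

> **Algorithm 1: GoldenOrder**
> 1. Compute an optimal vertex of the LP. Divide all $p_{ij}$ and $x_{ij}$ by $K^*$.
> 2. Compute the blocks (Lemma 6) and the labels (Lemma 8).
> 3. Give job $(i,j)$ the deadline $d(x_{ij})$ if it is exposed and $h(x_{ij})$ if it is protected.
> 4. On each day, run the blocks in chain order. Inside each block, run the jobs by nondecreasing deadline.

**Lemma 10.** *In the schedule of GoldenOrder, every job meets its deadline.*

### 4.5 Charging the delays

It remains to pay for the additive term $c$ in the deadline of a client's exposed job. If one of the client's protected jobs has a large LP value, its deadline contains a term $-c$ that cancels it. Otherwise, all of the client's protected jobs are stretched by at most $2\varphi/3\approx1.079$. Together with $P_{\max}\le1$, this leaves enough room.

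**Lemma 11.** *If $y_0,\dots,y_r\ge0$ and $\sum_{l=0}^ry_l\le1$, then*
$$\min\{1,d(y_0)\}+\sum_{l=1}^rh(y_l)\le\varphi .$$

Theorem 4 follows from Lemmas 10 and 11; see Appendix A.

## 5 Conclusion

We have shown that fair repetitive scheduling can be approximated within the golden ratio and that its day-invariant case has an EPTAS. With shared jobs, the approximation threshold is exactly $2$.

The threshold for day-dependent FRS remains open within $[5/4,\varphi]$. By Theorem 12, a better algorithm needs a stronger lower bound than $K^*$. A relaxation with configurations for both clients and days is a natural candidate. We also do not know whether the day-invariant case has an FPTAS.

## A Omitted Details from Section 4

**Proof of Lemma 6.** We drop the index $i$. For all sets $S$ and $T$,
$$g(S\cup T)+g(S\cap T)-g(S)-g(T)=p(S\setminus T)\,p(T\setminus S).$$
Suppose $S$ and $T$ are tight. Adding the LP inequalities for $S\cup T$ and $S\cap T$ shows that the left side is at most $0$. All processing times are positive, so $S\subseteq T$ or $T\subseteq S$. The sets $\emptyset$ and $J_i$ are always tight.

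Let $U\subseteq B$. Subtracting the equation for $S_{l-1}$ from the inequality for $S_{l-1}\cup U$ gives
$$\sum_{j\in U}p_jx_j\ge g(S_{l-1}\cup U)-g(S_{l-1})=\tau_B\,p(U)+g(U),$$
which is (2). Taking $U=\{j\}$ gives $x_j\ge\tau_B+p_j$.

Finally, let $S$ be tight. For $j\in S$, the inequality for $S\setminus\{j\}$ gives $p_jx_j\le g(S)-g(S\setminus\{j\})=p_j\,p(S)$, so $x_j\le p(S)$. For $j\notin S$, the previous paragraph gives $x_j>p(S)$. Thus every tight set is a prefix of the jobs sorted by $x_j$, and it suffices to test these prefixes. ∎

**Proof of Lemma 8.** Let $\mathcal B$ be any family of blocks, and let $N(\mathcal B)$ be the set of clients that occur in them. We claim that
$$\sum_{B\in\mathcal B}(|B|-1)\le|N(\mathcal B)|.\tag{3}$$
The neutral shifts supported on the jobs of $\mathcal B$ are the solutions of $|\mathcal B|+|N(\mathcal B)|$ homogeneous equations in $\sum_{B\in\mathcal B}|B|$ unknowns. If (3) fails, there is a solution $z\ne0$.

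Every tight set is a union of blocks, so it stays tight in $x\pm\delta z$. The other set inequalities remain valid for small $\delta>0$, and no fractional load changes. Hence both points $(x\pm\delta z,K)$ are feasible. This is impossible at a vertex, which proves (3).

Now take $|B|-1$ copies of every block $B$, each adjacent to the clients of $B$. By (3) and Hall's theorem, some matching assigns all copies to distinct clients. Label the job of client $j$ in block $B$ exposed if $j$ is matched to a copy of $B$, and protected otherwise. Both required properties follow. ∎

**Proof of Observation 9.** By Lemma 6, the protected job $(i,j)$ of block $B$ completes at time $\tau_B+p_{ij}\le x_{ij}$. So the protected jobs of a client contribute at most $K_{\mathrm{LP}}$ to its load. Its exposed job, if it has one, contributes at most $P_{\max}$. ∎

**Proof of Lemma 10.** Suppose a job of block $B$ completes at a time $C$ after its deadline. We drop the day index and write $\tau=\tau_B$. Since $P_{\max}\le1$, we have $C\le1$.

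Let $U$ consist of this job and its predecessors in $B$. Then $p(U)=C-\tau$, and all deadlines in $U$ are smaller than $C$. Define
$$\xi=\frac{C-c}{\varphi},\qquad\eta=\frac{\min\{3C/2,\ C+c\}}{\varphi}.$$
Every exposed job in $U$ has $x_j<\xi$. The protected job, if it lies in $U$, has $x_j<\eta$.

The set $U$ contains an exposed job. Otherwise it would consist of the protected job $j$ alone, and $C=\tau+p_j\le x_j\le h(x_j)$ would not be late. Lemma 6 applied to an exposed job of $U$ gives $0\le\tau<\xi$. In particular, $C\in(c,1]$.

Let $s$ be the length of the protected job if it lies in $U$, and let $s=0$ otherwise. By (2),
$$(C-\tau)(\xi-\tau)+s(\eta-\xi)>\sum_{j\in U}p_j(x_j-\tau)\ge\tfrac12(C-\tau)^2+\tfrac12s^2 .$$
Rearranging, we obtain
$$(\eta-\xi)^2\ \ge\ 2s(\eta-\xi)-s^2\ >\ (C-\xi)^2-(\xi-\tau)^2\ \ge\ (C-\xi)^2-\xi^2 .$$

We multiply this by $\varphi^2$. On the left, $\varphi(\eta-\xi)=\min\{C/2+c,\,2c\}$. On the right, (1) gives
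$$\varphi^2\big((C-\xi)^2-\xi^2\big)=(2cC+c)^2-(C-c)^2=C-2cC^2 .$$
Therefore
$$\psi(C):=C-2cC^2-\big(\min\{C/2+c,\ 2c\}\big)^2<0 .$$

The function $\psi$ is concave on $[c,2c]$ and on $[2c,1]$. Using (1) and $c<1/3$, its values at the endpoints are
$$\psi(c)=\tfrac14-\tfrac94c^2>0,\qquad\psi(2c)=2c(1-4c^2)-4c^2=0,\qquad\psi(1)=1-2c-4c^2=0 .$$
So $\psi\ge0$ on $[c,1]$, a contradiction. ∎

**Proof of Lemma 11.** Suppose first that $h(y_l)=\varphi y_l-c$ for some $l\ge1$. Using $h(y)\le\varphi y$ for the other terms, the sum is at most $\varphi\sum_{l=0}^ry_l+c-c\le\varphi$.

Otherwise, $h(y_l)=\frac{2\varphi}3y_l$ for all $l\ge1$. We bound the minimum by a convex combination of its two arguments. By (1), the sum is then at most
$$\tfrac13+\tfrac23(\varphi y_0+c)+\tfrac{2\varphi}3(1-y_0)=\frac{1+2c+2\varphi}{3}=\varphi .\qquad∎$$

**Proof of Theorem 4.** GoldenOrder runs in polynomial time by Fact 5 and Lemmas 6 and 8. Its deadlines lie in $\mathbb Q(\sqrt5)$ and can be compared exactly.

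Fix a client. Let $y_0$ be the LP value of its exposed job, or $0$ if it has none. Let $y_1,\dots,y_r$ be the LP values of its protected jobs. After scaling, these values sum to at most $1$. Every job meets its deadline by Lemma 10 and also completes by time $P_{\max}\le1$. Lemma 11 now bounds the client's load by $\varphi$. ∎

## B Lower Bounds for FRS

### B.1 The Gap of the Relaxation

**Theorem 12.** *The supremum of $\mathrm{OPT}/K^*$ over all instances is $\varphi$.*

**Proof.** Theorem 4 gives the upper bound. For the lower bound, fix $\rho\in(1,\varphi)$ and a positive integer $N$. We construct an instance with $\mathrm{OPT}\ge\rho$ and $P_{\max}\le1$, together with a random schedule in which all expected loads are at most $1+1/N$. Expected completion times satisfy the set constraints of the LP, so $K^*\le1+1/N$.

We use real processing times. All loads depend continuously on them, so they can be approximated by rationals and scaled to integers at the end.

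For $C\in\{1,\rho-1\}$ and $\xi>0$, a *$(C,\xi)$-gadget* is an instance with $P_{\max}\le1$, a *root* client, and a random schedule, such that:

1. the root has expected load at most $1-\xi$, and every other client has expected load at most $1+1/N$;
2. in every schedule with all loads below $\rho$, the root has load at least $\rho-C$.

A single job of length $\rho-1$ is a $(1,2-\rho)$-gadget. Given a $(C,\xi)$-gadget, take $N$ copies with disjoint clients and days, and add one day of length $C$ as described below. By property 2, if all loads are below $\rho$, then none of the $N$ old roots can be last on the new day.

*Case 1: $\xi\ge C/2$.* On the new day, each old root has a job of length $C/N$, and the order is uniformly random. Each expected completion time is $C/2+C/(2N)\le\xi+1/N$. In any schedule some old root is last, so $\mathrm{OPT}\ge\rho$ and the construction is finished.

*Case 2: $\xi<C/2$.* Let $s=\sqrt{C^2-2C\xi}\in(0,C)$. On the new day, each old root has a job of length $(C-s)/N$, and a new root has a job of length $s$. The new root runs first with probability $q=(C-s)/(2C)$ and last otherwise. The old roots run in uniformly random order.

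The expected completion time of an old root is at most
$$qs+\frac{C-s}2+\frac1N=\frac{C^2-s^2}{2C}+\frac1N=\xi+\frac1N .$$
That of the new root is $C-q(C-s)=\xi+s$, which is less than $1$. In a schedule with all loads below $\rho$, the new root is last and has load $C$. We have thus built a $(C',\xi')$-gadget with $C'=\rho-C$ and $\xi'=1-\xi-s$.

It remains to show that Case 1 is eventually reached. Suppose Case 2 applies twice in a row, with lengths $s$ and $s'$. Then
$$\xi=\frac C2-\frac{s^2}{2C},\qquad\xi'=\frac{C'}2-\frac{s'^2}{2C'},\qquad\xi+s+\xi'=1 .$$
Since $C+C'=\rho$ and $CC'=\rho-1$, these equations give
$$\frac{s^2-s'^2}{2C'}=1-\frac\rho2-s+\frac{\rho s^2}{2(\rho-1)}\ \ge\ 1-\frac\rho2-\frac{\rho-1}{2\rho}=\frac{1+\rho-\rho^2}{2\rho}.$$
The right side is positive because $\rho<\varphi$, and $C'\ge\rho-1$. So $s^2$ drops by at least a fixed positive amount in each step, and Case 2 occurs only finitely often. ∎

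### B.2 Hardness of FRS

**Reduction Overview.** Each client may wait for only one or two time units in total. The client of a false literal uses up its allowance on the day of its variable. This forces a chain of further delays, which reaches both occurrences of the literal. On the day of a clause someone has to be last, and only an occurrence that has not been delayed can afford it.

**Theorem 13.** *It is NP-hard to distinguish $\mathrm{OPT}\le4$ from $\mathrm{OPT}\ge5$, even if all $p_{ij}\in\{0,1,2\}$. Under ETH, this cannot be done in time $2^{o(m)}\mathrm{poly}(|\mathcal I|)$.*

**Proof.** Start from a 3-SAT formula. Following Tovey [15], replace the occurrences of each variable by separate variables joined in a cycle of implications. The new formula has linear size, each clause has two or three literals, and each literal occurs at most twice.

We create the following clients, each with an *allowance*.

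- For each literal $\ell$, there are clients $u_\ell,v_\ell,b^1_\ell,b^2_\ell$ with allowances $1,2,1,2$, respectively.
- For each occurrence of a literal $\ell$ in a clause $\Gamma$, there is a client $o_{\ell,\Gamma}$ with allowance $|\Gamma|-1$.

The days are as follows. All listed jobs have length $1$ unless stated otherwise.

| Day | One for each | Clients with a job |
|---|---|---|
| variable day | variable $y$ | $u_y,\ u_{\neg y}$ |
| switch day | literal $\ell$ | $u_\ell$ (length $2$), $v_\ell$ |
| copy day | literal $\ell$ | $v_\ell,\ b^1_\ell,\ b^2_\ell$ |
| occurrence day | $k$-th occurrence of $\ell$, in clause $\Gamma$ | $b^k_\ell,\ o_{\ell,\Gamma}$ |
| clause day | clause $\Gamma$ | $o_{\ell,\Gamma}$ for all $\ell\in\Gamma$ |

Where necessary, give a client a private day with one job of length $1$ or $2$, so that its total processing time plus its allowance equals $4$. A client then has load at most $4$ exactly when its total waiting time is at most its allowance.

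Suppose the formula has a satisfying assignment. On each variable day, run the client of the true literal first. On each clause day, run the client of a true literal last. Order the other days as follows.

| | switch day | copy day | occurrence days |
|---|---|---|---|
| $\ell$ true | $v_\ell,u_\ell$ | $b^1_\ell,b^2_\ell,v_\ell$ | $o_{\ell,\Gamma},b^k_\ell$ |
| $\ell$ false | $u_\ell,v_\ell$ | $v_\ell,b^1_\ell,b^2_\ell$ | $b^k_\ell,o_{\ell,\Gamma}$ |

In both cases, $u_\ell$ waits $1$ in total, $v_\ell$ waits $2$, and $b^k_\ell$ waits at most $k$. The last client on the day of $\Gamma$ waits $|\Gamma|-1$ there and nowhere else. The other clients of that day wait at most $|\Gamma|-2$ there and at most $1$ elsewhere. Hence $\mathrm{OPT}\le4$.

Conversely, suppose a schedule respects all allowances. Declare $\ell$ true if $u_\ell$ is first on its variable day. For a false literal $\ell$, the following steps are forced.

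1. Client $u_\ell$ waits $1$ on its variable day, so it is first on its switch day.
2. Client $v_\ell$ waits $2$ there, so it is first on its copy day.
3. Client $b^1_\ell$ must then be second on the copy day, and $b^2_\ell$ is third.
4. Both have used their allowances, so they are first on their occurrence days.
5. Each $o_{\ell,\Gamma}$ waits $1$ there, so it cannot be last on its clause day.

The last client of each clause day therefore belongs to a true literal, and the formula is satisfied. Loads are integers, so an unsatisfiable formula gives $\mathrm{OPT}\ge5$.

The number of days is linear in the number of clauses of the original formula. Under ETH, 3-SAT has no algorithm that is subexponential in the number of clauses [9]. This proves the second claim. ∎

Zero lengths are not essential. Multiplying all lengths by a large $M$ and replacing zeros by ones leaves a gap between $4M+mn$ and $5M$. Theorems 4 and 13 together prove Theorem 1.

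## C Approximation Schemes

### C.1 Few Days

**Theorem 14.** *For every $\epsilon\in(0,1]$, day-dependent FRS has a deterministic $(1+\epsilon)$-approximation with running time $2^{O(m\epsilon^{-3}\log^3(2m/\epsilon))}\,\mathrm{poly}(|\mathcal I|)$.*

**Proof.** We assume that $1/\epsilon$ is an integer and prove ratio $1+O(\epsilon)$, which suffices after rescaling $\epsilon$. Try all targets $K=P_{\max}(1+\epsilon)^k$ with $0\le k\le\lceil\log_{1+\epsilon}m\rceil$, and return the best schedule found. One target satisfies $\mathrm{OPT}\le K\le(1+\epsilon)\mathrm{OPT}$. We analyze this target and scale it to $K=1$.

**Plans.** Let $T$ consist of the numbers $(\epsilon/m)(1+\epsilon)^k$ for $k=0,1,\dots$, up to the first one that is at least $1$. Then $|T|=O(\epsilon^{-1}\log(2m/\epsilon))$. A *plan* is a deadline vector $a\in T^m$ with $\sum_ia_i\le1+2\epsilon$.

Round each completion time $C_{ij}$ of an optimal schedule up to the next point $a^*_{ij}\in T$. Since $a^*_{ij}\le(1+\epsilon)C_{ij}+\epsilon/m$, every client receives a plan. Moreover,
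$$\sum_{j:\,a^*_{ij}\le t}p_{ij}\le t\qquad\text{for all }i\in I,\ t\in T.\tag{4}$$

**Fixations.** Let $\gamma=\epsilon^2/(4\lceil\ln(2m|T|)\rceil)$. A triple $(i,j,t)$ is *heavy* if $p_{ij}>\gamma t$. Let $F$ be the set of heavy triples of the form $(i,j,a^*_{ij})$.

By (4), $F$ contains at most $1/\gamma$ triples for each pair $(i,t)$. Every job in a heavy triple is longer than $\gamma\epsilon/m$. Since $P_i\le1$, each day has at most $m/(\gamma\epsilon)$ such jobs. We can therefore find $F$ by enumerating at most
$$\big(1+m/(\gamma\epsilon)\big)^{m|T|/\gamma}=2^{O(m\epsilon^{-3}\log^3(2m/\epsilon))}$$
candidates. Jobs that occur in $F$ are called *fixed*.

A plan $a$ is *consistent* for client $j$ if its heavy triples $(i,j,a_i)$ are exactly the triples of $j$ in $F$. We solve the following system, which has a variable $y_{ja}\ge0$ for every client and every consistent plan:
$$\sum_ay_{ja}=1\quad\forall j\in J,\qquad\sum_j\sum_{a:\,a_i\le t}p_{ij}\,y_{ja}\le t\quad\forall i\in I,\ t\in T.$$
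It has at most $n|T|^m$ variables, and for the correct $F$ it is feasible by (4).

**Rounding.** Let each client $j$ independently draw plan $a$ with probability $y_{ja}$. Among the jobs of day $i$ with deadline at most $t$, let $f_{it}$ be the total length of the fixed ones and $X_{it}$ that of the others. Then $f_{it}$ is not random, and $\mu_{it}=\mathbb E X_{it}$ satisfies $f_{it}+\mu_{it}\le t$. By consistency, $X_{it}$ is a sum of independent variables with values in $[0,\gamma t]$. Define
$$\Phi=\sum_{i,t}\exp\Big(\frac{\epsilon}{2\gamma t}\,(X_{it}-\mu_{it}-\epsilon t)\Big).$$

For a random variable $Y\in[0,1]$ and $\theta\in[0,1]$, we have
$$\mathbb E\,e^{\theta(Y-\mathbb EY)}\le e^{(e^\theta-1-\theta)\mathbb EY}\le e^{\theta^2\mathbb EY}.$$
Applying this with $\theta=\epsilon/2$ to the summands of $X_{it}/(\gamma t)$ gives
$$\mathbb E\Phi\le m|T|\exp\Big(\frac{\epsilon^2}{4\gamma}-\frac{\epsilon^2}{2\gamma}\Big)\le\frac12 .$$

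As in [14], we now choose the plans one client at a time, minimizing the conditional expectation of $\Phi$. These expectations are sums of explicit products. Evaluating them to additive error $1/(8n)$ gives a final value $\Phi\le3/4$. Every exponent in $\Phi$ is then negative, so
$$f_{it}+X_{it}\le(1+\epsilon)t\qquad\text{for all }i\in I,\ t\in T.$$

**Resolving overfull prefixes.** On each day, run the jobs by nondecreasing deadline. A job with deadline $t$ completes by time $(1+\epsilon)t$. Every load is thus at most $(1+\epsilon)(1+2\epsilon)$. ∎

### C.2 Day-Invariant Setting

The following corollary proves Theorem 2.

**Corollary 15.** *Day-invariant FRS has a deterministic $(1+\epsilon)$-approximation with running time $2^{O(\epsilon^{-4}\log^3(2/\epsilon))}\,\mathrm{poly}(|\mathcal I|)$.*

**Proof.** Write $p_j=p_{ij}$ and $P=\sum_jp_j=P_{\max}$. Every schedule satisfies
$$P\cdot\max_jL_j\ \ge\ \sum_jp_jL_j\ =\ \sum_ig_i(J_i)\ \ge\ \frac{mP^2}2 ,$$
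so $\mathrm{OPT}\ge mP/2$. If $m\ge2/\epsilon$, Observation 9 gives maximum load at most $\mathrm{OPT}+P\le(1+\epsilon)\mathrm{OPT}$. If $m<2/\epsilon$, apply Theorem 14. ∎

## D Shared Jobs and Scenarios

In the scenario problem, we are given a set $V$ of jobs and a list of processing time vectors. We choose one order of $V$ and minimize the largest total completion time over the vectors.

Let $\pi(v)$ be the position of job $v$, counted from the end. The total completion time under vector $p$ is $\sum_vp_v\pi(v)$. If $p$ is the indicator vector of a set $e\subseteq V$, this equals $\sum_{v\in e}\pi(v)$. That is the load of a client interested in $e$ when unit jobs run in the reverse order.

We use the following result.

**Theorem 16** (Guruswami and Lee [4]). *For all integers $Q,k\ge2$ and every $\delta>0$, it is NP-hard to distinguish the following cases for a $Qk$-uniform hypergraph $(V,E)$.*

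- *Yes: $V$ has a $k$-coloring in which every edge contains each color at least $Q-1$ times.*
- *No: every set that contains at least a $\delta$-fraction of the vertices contains an edge.*

**Proof of Theorem 3.** Apply Theorem 16 with $Q=k$ and $\delta=1/k$. Create one job per vertex and one scenario per edge, given by the indicator vector of that edge. Let $N=|V|$.

In the Yes case, number the color classes by nondecreasing size and assign the positions $1,\dots,N$ class by class. The first $l$ classes contain at most $lN/k$ vertices, so every vertex of color $l$ has position at most $lN/k$. An edge consists of $k-1$ vertices of each color and $k$ further vertices. Its cost is therefore at most
$$(k-1)\sum_{l=1}^k\frac{lN}k+kN=\frac{(k^2+2k-1)N}2<\frac{k(k+2)N}2 .$$

In the No case, consider any order. The $\lceil N/k\rceil$ vertices with the highest positions contain an edge, and each of them has position greater than $N-N/k$. This edge costs more than $k^2(N-N/k)=k(k-1)N$.

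The ratio of the two bounds is $2(k-1)/(k+2)$, which exceeds $2-\epsilon$ for a sufficiently large constant $k$. ∎
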